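\documentclass[11pt]{amsart}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,linkcolor=blue,citecolor=black]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{main-theorem}{Main Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Syz}{Syz}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\HH}{H}
\def\CC{\mathbb{C}}
\def\PP{\mathbb{P}}
\def\ZZ{\mathbb{Z}}
\def\O{\mathcal{O}}
\def\R{\mathcal{R}}
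\newcommand{\gitq}{/\hspace{-0.25pc}/}

\begin{document}

\title{GIT stability of paracanonical curves and their syzygies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We solve the finite Hilbert stability problem for general Prym-canonical curves, and for
general paracanonical curves of every level, thereby obtaining GIT models of their moduli
spaces. We also prove stability of their syzygy points of any fixed order in large genus,
and polystability of all their syzygy points in large level.
\end{abstract}

\maketitle

\section{Introduction}

We study the geometric invariant theory of curves embedded by a line bundle
$\omega_C\otimes\eta$, where $\eta$ is a torsion line bundle of order $\ell\geq 2$. These
are the \emph{paracanonical curves of level $\ell$}, called Prym-canonical when $\ell=2$.
Their equations and syzygies are a principal source of effective divisors on the moduli
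space $\R_{g,\ell}$ of pairs $(C,\eta)$ \cite{FL,CEFS}. The dimensions of the spaces of
syzygies are the subject of the Prym--Green conjecture; see \cite{FK,PW,Truong} for its
status. Our question is whether the spaces of equations and syzygies are GIT stable, and
can therefore be used to construct birational models of $\R_{g,\ell}$.

The methods of Mumford \cite{Mumford} and Gieseker \cite{Gieseker} apply to the
$m^{th}$ Hilbert point of a curve when $m\gg0$. For a fixed small $m$, the question is known
as the problem of \emph{finite Hilbert stability}. Morrison and Swinarski \cite{MS} treated
examples of low genus by applying Kempf's theory of instability to curves with automorphisms.
Alper, Fedorchuk, and Smyth \cite{AFS} proved that general canonical and bicanonical curves
have semi-stable $m^{th}$ Hilbert points for all $m\geq2$, and Fedorchuk and Jensen \cite{FJ}
studied the second Hilbert point of canonical curves further. For syzygies, Deopurkar,
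Fedorchuk, and Swinarski \cite{DFS} proved semi-stability of the first syzygy point of a
general canonical curve of odd genus. We know of no corresponding results for paracanonical
curves. We prove the following.

\begin{main-theorem}[Theorems \ref{T:hilbert}, \ref{T:syzygy}, and \ref{T:large-level}]
Consider a general paracanonical curve of genus $g\geq6$ and level $\ell\geq2$.
\begin{enumerate}
\item Its $m^{th}$ Hilbert point is semi-stable for $m\geq2$. It is stable if $m\geq3$ or
$g\geq11$.
\item Its first syzygy point is stable if $g\geq 11$, and its $p^{th}$ syzygy point is stable
if $g>2\cdot3^{p+4}$.
\item If $\ell$ is sufficiently large in terms of $g$, then all of its syzygy points are
polystable.
\end{enumerate}
\end{main-theorem}

None of these statements depends on the Prym--Green conjecture. The proof of (3) also gives
polystability of every Hilbert and syzygy point of a general non-special linearly normal
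curve of genus $g$ in $\PP^r$, provided that $r+1$ divides $2g-2$. For a fixed level, we do
not settle the case of syzygies whose order is large compared with $\log g$.

As in \cite{MS,AFS,DFS}, we prove semi-stability by specializing to a curve with many
automorphisms. In our case one can arrange for a whole maximal torus to act: the special
curve is the union of the coordinate lines indexed by the edges of a $4$-regular graph. To
pass to stability, we smooth this curve while keeping a cyclic symmetry of the graph. Part
(3) uses a symmetry of a different kind. The Galois group of the generic point of the
universal Picard variety preserves no flag of sections, and so Kempf's destabilizing flag
cannot exist.

\subsection*{Outline of the paper}
Section \ref{S:points} contains the definitions and the precise statements. In Section
\ref{S:graph}, we describe the curves attached to $4$-regular graphs. Parts (1) and (2) are
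proved in Section \ref{S:stability}, using a smoothing of these curves whose construction is
postponed to Section \ref{S:smoothing}. Part (3) is proved in Section \ref{S:all-orders}. We
work over $\CC$.

\section{Hilbert and syzygy points of paracanonical curves}\label{S:points}

\subsection{Hilbert and syzygy points}
Let $V$ be a vector space of dimension $n$ and put $S=\Sym V$. For a subspace
$Q\subset\Sym^2V$ and $p\geq1$, set
\[
\Syz_p(Q):=\ker\Bigl(\bigwedge^pV\otimes Q\longrightarrow\bigwedge^{p-1}V\otimes\Sym^3V\Bigr),
\]
where the map is the Koszul differential.

\begin{definition}
Let $X\subset\Proj S$ be a non-degenerate subscheme with ideal $I(X)$. The
\emph{$m^{th}$ Hilbert point} of $X$ is the subspace $I_m(X)\subset\Sym^mV$. The
\emph{$p^{th}$ syzygy point} of $X$ is the subspace
$\Syz_p(X):=\Syz_p(I_2(X))\subset\bigwedge^pV\otimes\Sym^2V$.
\end{definition}

Syzygy points were defined for canonical curves in \cite{DFS}, and we follow the indexing
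used there. Let $R=S/I(X)$. The homology of the Koszul complex
\begin{equation}\label{E:koszul}
0\to\bigwedge^{p+2}V\to\bigwedge^{p+1}V\otimes R_1\to\bigwedge^pV\otimes R_2\to\cdots\to R_{p+2}\to0
\end{equation}
at $\bigwedge^iV\otimes R_{p+2-i}$ is $\Tor^S_i(R,\CC)_{p+2}$. Since $I_1(X)=0$, we have
\[
\Tor^S_{p+1}(R,\CC)_{p+2}\simeq\Tor^S_p(I(X),\CC)_{p+2}=\Syz_p(X).
\]

A subspace $Z$ of a representation $W$ of $\GL(V)$ has a Pl\"ucker vector
$\det Z\in\bigwedge^{\dim Z}W$, defined up to a scalar. We call $Z$ \emph{semi-stable} if
the closure of $\SL(V)\cdot\det Z$ does not contain $0$, \emph{polystable} if this orbit is
closed, and \emph{stable} if in addition the stabilizer is finite. In a family of subspaces
of constant dimension, semi-stability and stability are open conditions, and polystability is
a constructible condition.

\subsection{Paracanonical curves}
Let $\R_{g,\ell}$ be the moduli space of pairs $(C,\eta)$, where $C$ is a smooth curve of
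genus $g$ and $\eta\in\Pic^0(C)$ has order exactly $\ell$. It is irreducible, because
$\operatorname{Sp}_{2g}(\ZZ)$ acts transitively on the elements of order $\ell$ in
$(\ZZ/\ell)^{2g}$. We put
\[
L=\omega_C\otimes\eta,\qquad V=\HH^0(L),\qquad n=g-1.
\]
For $m\geq1$ we have $\HH^1(L^m)=0$ and $h^0(L^m)=(2m-1)n$.

\begin{lemma}\label{L:normal}
If $\Sym^2V\to\HH^0(L^2)$ is surjective, then $L$ embeds $C$ as a projectively normal curve
whose ideal is generated by quadrics and cubics.
\end{lemma}
\begin{proof}
As $L^2$ has no base points, neither does $L$. By the base point free pencil trick,
$V\otimes\HH^0(L^m)\to\HH^0(L^{m+1})$ is surjective for $m\geq2$. So $L$ is normally
generated, and hence very ample. Finally, $\HH^1(\mathcal I_C(2))=0$ and
$\HH^2(\mathcal I_C(1))=\HH^1(L)=0$, so $\mathcal I_C$ is $3$-regular.
\end{proof}

We can now state our results. In each of them, $\ell\geq 2$ and $C\subset\PP^{g-2}$ is the
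paracanonical curve of a general point of $\R_{g,\ell}$.

\begin{theorem}\label{T:hilbert}
Fix $g\geq6$ and $m\geq2$. The $m^{th}$ Hilbert point of $C$ is semi-stable. It is stable if
$m\geq3$ or $g\geq11$.
\end{theorem}

\begin{theorem}\label{T:syzygy}
Suppose that $p=1$ and $g\geq11$, or that $p\geq 2$ and $g>2\cdot3^{p+4}$. Then the $p^{th}$
syzygy point of $C$ is stable.
\end{theorem}

\begin{theorem}\label{T:large-level}
For each $g\geq6$ there is an $\ell_0$ such that, if $\ell\geq\ell_0$, every syzygy point of
$C$ is polystable.
\end{theorem}

\section{The curve of a $4$-regular graph}\label{S:graph}

Let $\Gamma$ be a connected $4$-regular graph, without loops or multiple edges, on the vertex
set $\ZZ/n$. It has $2n$ edges. Let $\{x_i\}_{i\in\ZZ/n}$ be a basis of $V$, and let
$T\subset\SL(V)$ be the diagonal torus.

\begin{definition}
The curve $X_\Gamma\subset\PP^{n-1}$ is the union, over all edges $ij$ of $\Gamma$, of the
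lines joining the $i^{th}$ and $j^{th}$ coordinate points.
\end{definition}

Its coordinate ring $R_\Gamma$ is the Stanley--Reisner ring of $\Gamma$. Here the lines
correspond to edges, whereas for the graph curves of Bayer and Eisenbud \cite{BE} they
correspond to vertices. A basis of $(R_\Gamma)_m$ for $m\geq 1$ consists of the monomials
\begin{equation}\label{E:basis}
x_i^m\quad(i\text{ a vertex}),\qquad x_i^ax_j^{m-a}\quad(ij\text{ an edge},\ 0<a<m).
\end{equation}
Thus $\dim(R_\Gamma)_m=(2m-1)n$, as for a paracanonical curve of genus $n+1$. The ideal of
$X_\Gamma$ is generated by the monomials $x_ix_j$, for distinct non-adjacent $i$ and $j$, and
$x_ix_jx_k$, for the triangles $ijk$ of $\Gamma$.

Recall that the \emph{girth} of $\Gamma$ is the length of its shortest cycle.

\begin{prop}\label{P:graph}
\begin{enumerate}
\item For $m\geq2$, the vector $\det I_m(X_\Gamma)$ is fixed by $T$, and $I_m(X_\Gamma)$ is
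polystable.
\item Suppose that $\Gamma$ has girth at least $p+3$. Then the only homology of the complex
\eqref{E:koszul} for $X_\Gamma$ is $\Syz_p(X_\Gamma)$, and $\Syz_p(X_\Gamma)$ is polystable.
\end{enumerate}
\end{prop}
\begin{proof}
A $T$-fixed vector $w$ in a representation of $\SL(V)$ has a closed orbit. Indeed, for an
$\operatorname{SU}(n)$-invariant Hermitian form, distinct weight spaces are orthogonal, so
$\langle Aw,w\rangle=0$ for all $A\in\mathfrak{sl}(V)$. This is the Kempf--Ness criterion for
the orbit to be closed \cite{KN}.

Each variable occurs with exponent $m+4\binom m2$ in the product of the monomials
\eqref{E:basis}. Hence $T$ acts trivially on $\det(R_\Gamma)_m$, and therefore on
$\det I_m(X_\Gamma)$. This proves (1).

Hochster's formula \cite{Hochster} states that
\[
\Tor^S_i(R_\Gamma,\CC)_{p+2}\simeq\bigoplus_{|J|=p+2}\widetilde{\HH}^{\,p+1-i}(\Gamma_J,\CC),
\]
where $\Gamma_J$ is the subgraph induced on the set of vertices $J$. Under the hypothesis of
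(2), each $\Gamma_J$ is a forest, so only $i=p+1$ contributes. The torus acts trivially on
the determinant of each term $\bigwedge^iV\otimes(R_\Gamma)_{p+2-i}$ of \eqref{E:koszul}. It
therefore acts trivially on the determinant of the only homology group.
\end{proof}

We use two kinds of graphs. The first are the \emph{circulant graphs} $\Gamma_n(s)$, in
which $i$ is joined to $i\pm1$ and $i\pm s$. We need $\Gamma_n(2)$ for $n\geq5$ and
$\Gamma_n(3)$ for $n\geq10$. The latter has no triangles, since a sum of three elements of
$\{\pm1,\pm3\}$ is odd and has absolute value at most $9$. The curve of a circulant graph is
preserved by the cyclic permutation
\[
\tau\in\GL(V),\qquad \tau(x_i)=x_{i+1}.
\]
The second kind is supplied by the following standard fact.

\begin{lemma}\label{L:girth}
If $\gamma\geq3$ and $n\geq2\cdot3^{\gamma+1}$, there is a connected $4$-regular graph of
girth at least $\gamma$ on $n$ vertices.
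\end{lemma}
\begin{proof}
By Erd\H{o}s and Sachs \cite{ES}, there is such a graph on at most $3^\gamma$ vertices.
Passing to a connected double cover does not decrease the girth. So there is such a graph
whose number of vertices lies between $3^{\gamma+1}$ and $2\cdot3^{\gamma+1}$. It remains to
add one vertex at a time.

Fix an edge $ab$. Fewer than $3^{\gamma+1}$ vertices lie within distance $\gamma$ of
$\{a,b\}$, so some edge $cd$ has both ends at distance at least $\gamma$ from $\{a,b\}$.
Delete $ab$ and $cd$, and join a new vertex to $a,b,c,d$. The new graph is connected and
$4$-regular. After the deletion, a path between two of $a,b,c,d$ has length at least
$\gamma-1$, so the girth is still at least $\gamma$.
\end{proof}

The link with paracanonical curves is the next result, proved in Section \ref{S:smoothing}.

\begin{prop}\label{P:smoothing}
Let $\ell\geq2$ and $g=n+1$. For all small $t\neq0$ there are a pair
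$(C_t,\eta_t)\in\R_{g,\ell}$ and an identification
$V\simeq\HH^0(\omega_{C_t}\otimes\eta_t)$ with the following properties.
\begin{enumerate}
\item The map $\Sym^2V\to\HH^0((\omega_{C_t}\otimes\eta_t)^2)$ is surjective.
\item For each $m$, we have $\lim_{t\to0}I_m(C_t)=I_m(X_\Gamma)$ in the Grassmannian.
\item If $\Gamma$ is circulant, then $I(C_t)$ is preserved by $\tau$.
\end{enumerate}
\end{prop}

\section{Stability of Hilbert and syzygy points}\label{S:stability}

In this section we prove Theorems \ref{T:hilbert} and \ref{T:syzygy}, granting Proposition
\ref{P:smoothing}. We first show that closedness of an orbit persists under small deformations
that keep the cyclic symmetry.

\begin{lemma}\label{L:slice}
Let $Z_0$ be a $\tau$-invariant subspace of a representation of $\GL(V)$. Suppose that the
stabilizer $H$ of $\det Z_0$ in $\SL(V)$ has identity component $T$. Then every
$\tau$-invariant subspace sufficiently close to $Z_0$ in the Grassmannian is polystable.
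\end{lemma}
\begin{proof}
Put $w_0=\det Z_0$, and let $W$ be the exterior power containing it. The orbit of $w_0$ is
closed, because $w_0$ is fixed by $T$. We have $\tau w_0=\xi w_0$ for a root of unity $\xi$.
Let $\theta=\xi^{-1}\tau$, an operator of finite order on $W$ that fixes $w_0$.

The element $\tau$ normalizes $H$, so the two generate a finite extension of $T$. Choose a
complement $N$ to $\mathfrak{sl}(V)\cdot w_0$ in $W$ that is preserved by this group. By
Luna's slice theorem \cite{Luna}, for $\nu\in N$ near $0$, the orbit $\SL(V)\cdot(w_0+\nu)$
is closed if and only if $H\cdot \nu$ is closed, that is, if and only if $T\cdot \nu$ is
closed.

Let $\mathfrak m\subset\mathfrak{sl}(V)$ be the sum of the root spaces. The map
\[
e\colon\mathfrak m\times N\to W,\qquad e(A,\nu)=\exp(A)(w_0+\nu),
\]
is biholomorphic near $(0,0)$ and satisfies $e(\tau A\tau^{-1},\theta \nu)=\theta\, e(A,\nu)$.
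Suppose that $Z$ is $\tau$-invariant and close to $Z_0$, and scale $\det Z$ to be close to
$w_0$. It is an eigenvector of $\theta$ close to a fixed vector, so it is fixed. Write
$\det Z=e(A,\nu)$ with $A$ and $\nu$ small. Local injectivity of $e$ gives $\theta \nu=\nu$.

It follows that the set of $T$-weights occurring in $\nu$ is preserved by $\tau$. The sum of
these weights is a $\tau$-invariant element of the character lattice
$\ZZ^n/\ZZ(1,\dots,1)$, and so is zero. Hence either $\nu=0$, or $0$ lies in the relative
interior of the convex hull of the weights of $\nu$. In both cases $T\cdot \nu$ is closed.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:hilbert}]
Take $\Gamma=\Gamma_n(3)$ if $g\geq11$, and $\Gamma=\Gamma_n(2)$ otherwise. Let $C_t$ be as in
Proposition \ref{P:smoothing}. By Lemma \ref{L:normal}, $C_t$ lies in the open locus of
projectively normal curves in $\R_{g,\ell}$, on which $\dim I_m$ is constant. Since
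$\R_{g,\ell}$ is irreducible, it suffices to prove the assertions for one $C_t$.

By Proposition \ref{P:graph}, $I_m(X_\Gamma)$ is semi-stable. Hence so is $I_m(C_t)$ for small
$t$.

Now suppose that $m\geq3$ or $g\geq11$. Then $I(X_\Gamma)$ is generated in degrees at most
$m$. So the stabilizer of $I_m(X_\Gamma)$ preserves $X_\Gamma$ and permutes its singular
points, which are the coordinate points. Its identity component is therefore $T$. By Lemma
\ref{L:slice} and Proposition \ref{P:smoothing}(3), $I_m(C_t)$ is polystable for small $t$.

The space $I_m(C_t)$ cuts out $C_t$. For $m\geq3$ this follows from Lemma \ref{L:normal}. For
$m=2$, we use in addition that $V\otimes I_2\to I_3$ is surjective for $X_\Gamma$, and hence
for $C_t$ with $t$ small. So the stabilizer of $I_m(C_t)$ acts on $C_t$, with only scalars
acting trivially. As $g\geq2$, the stabilizer is finite.
\end{proof}

\begin{corollary}
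Suppose that $g\geq6$ and $m\geq3$, or that $g\geq11$ and $m=2$. Let $\overline H_m$ be the
closure of the locus of $m^{th}$ Hilbert points of projectively normal paracanonical curves of
genus $g$ and level $\ell$. Then $\overline H_m\gitq\SL_{g-1}$ is a projective birational model
of $\R_{g,\ell}$.
\end{corollary}
\begin{proof}
A general point of $\overline H_m$ is stable, and it determines the embedded curve. Two
paracanonical curves are projectively equivalent exactly when the pairs $(C,\eta)$ are
isomorphic.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:syzygy}]
Choose $\Gamma$ of girth at least $p+3$ on $n=g-1$ vertices, taking $\Gamma_n(3)$ if $p=1$ and
using Lemma \ref{L:girth} otherwise. Put $Q_0=I_2(X_\Gamma)$ and $Z_0=\Syz_p(X_\Gamma)$. Both
are polystable by Proposition \ref{P:graph}.

\smallskip
\textbf{Step 1} ($Z_0$ is a limit of syzygy points of general curves).
By Proposition \ref{P:smoothing}(2), the complex \eqref{E:koszul} of $C_t$ converges to that
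of $X_\Gamma$. By semi-continuity, for small $t$ its only homology is $\Syz_p(C_t)$. Comparing
Euler characteristics gives $\dim\Syz_p(C_t)=\dim Z_0$, and so $\Syz_p(C_t)\to Z_0$.

The projectively normal curves for which \eqref{E:koszul} has no other homology form an open
subset of $\R_{g,\ell}$, on which $\Syz_p$ has constant dimension. By Theorem \ref{T:hilbert},
the curves with stable second Hilbert point are dense in this subset. Perturbing the $C_t$, we
obtain a sequence of level $\ell$ paracanonical curves $C'_k\subset\PP^{n-1}$ such that
$Q_k=I_2(C'_k)$ is stable and $Z_k=\Syz_p(Q_k)$ converges to $Z_0$.

\smallskip
\textbf{Step 2} (The syzygies determine the quadrics).
For $Z\subset\bigwedge^pV\otimes\Sym^2V$, let $q(Z)$ be the smallest subspace $Q$ with
$Z\subset\bigwedge^pV\otimes Q$. We claim that $q(Z_0)=Q_0$. Let $x_ix_{j_0}\in Q_0$. There are
$n-5\geq p+1$ vertices that are different from $i$ and not adjacent to it, so we can extend
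$j_0$ to a list $j_0,\dots,j_p$ of distinct such vertices. Then $Z_0$ contains
\[
\sum_{a=0}^p(-1)^a\,x_{j_0}\wedge\dots\wedge\widehat{x_{j_a}}\wedge\dots\wedge x_{j_p}
\otimes x_ix_{j_a},
\]
which proves the claim.

The function $\dim q(Z)$ is lower semi-continuous, and $q(Z_k)\subset Q_k$. Hence
$q(Z_k)=Q_k$ for large $k$. In particular, the stabilizer of $Z_k$ is contained in that of
$Q_k$, which is finite.

\smallskip
\textbf{Step 3} (The orbit is closed).
Let $\mathcal Y$ be the projective variety of pairs $(Z,Q)$ with $\dim Z=\dim Z_0$,
$\dim Q=\dim Q_0$, and $Z\subset\Syz_p(Q)$. Let $B$ be the set of those $Z$ for which
$(Z,Q)\in\mathcal Y$ for some $Q$ that is not semi-stable. It is closed and invariant, and
$Z_0\notin B$ by Step 2. The orbit of $\det Z_0$ is closed and disjoint from the affine cone
over $B$, in which we include $0$. So some invariant polynomial $P$ vanishes on this cone and
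not at $\det Z_0$. Fix $k$ so large that Step 2 applies and, for a suitable scaling,
$P(\det Z_k)\neq0$.

Let $w=\lim h_j\det Z_k$, with $h_j\in\SL(V)$, be a point of the orbit closure. Then
$P(w)\neq0$, so $w$ is a Pl\"ucker vector of a subspace $Z\notin B$. After passing to a
subsequence, $h_jQ_k$ converges to some $Q$. We have $(Z,Q)\in\mathcal Y$, and so $Q$ is
semi-stable. A stable orbit is closed in the semi-stable locus, and therefore $Q=hQ_k$ for some
$h\in\SL(V)$. Then $Z\subset\Syz_p(hQ_k)=hZ_k$, and equality holds by dimension. Thus the orbit
of $w$ has the same dimension as that of $\det Z_k$. Orbits in the boundary have smaller
dimension, so $w$ lies in the orbit of $\det Z_k$.

We conclude that $Z_k$ is stable. The theorem follows by openness of stability.
\end{proof}

\section{Construction of the smoothing}\label{S:smoothing}

In this section we prove Proposition \ref{P:smoothing}. We smooth a cyclic admissible cover
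that is totally ramified at every node; for $\ell=2$, covers of this kind were introduced by
Beauville \cite{Beauville}. In the paracanonical embedding, the components of the nodal curve
shrink to the coordinate points, and the necks between them converge to the lines of
$X_\Gamma$.

\subsection{The family of curves}
Let $\zeta=e^{2\pi\sqrt{-1}/\ell}$, and fix distinct numbers $a_1,a_2,b_1,b_2$. Let $D$ be the
smooth projective model of
\[
y^\ell=\frac{(z-a_1)(z-a_2)}{(z-b_1)(z-b_2)},
\]
with the automorphism $\sigma(z,y)=(z,\zeta y)$. The points with non-trivial stabilizer are the
four points $A_1,A_2,B_1,B_2$ over $a_1,a_2,b_1,b_2$. The function $u=y$ is a local coordinate
at $A_1$ and $A_2$, and $v=1/y$ is a local coordinate at $B_1$ and $B_2$. The differential
\[
\omega=\frac{y\,dz}{(z-a_1)(z-a_2)}
\]
is holomorphic and satisfies $\sigma^*\omega=\zeta\omega$. Up to units,
\begin{equation}\label{E:orders}
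\omega=u\,\frac{du}u\ \text{ near }A_1,A_2,\qquad
\omega=v^{\ell-1}\,\frac{dv}v\ \text{ near }B_1,B_2.
\end{equation}

Orient $\Gamma$ along an Euler circuit, so that two edges enter and two edges leave each
vertex. Take a copy $D_i$ of $D$ for each vertex $i$. For each edge $i\to j$, glue one of
$A_1,A_2\in D_i$ to one of $B_1,B_2\in D_j$, using each point once. If $\Gamma=\Gamma_n(s)$, we
make the following specific choice: $A_1\in D_i$ is glued to $B_1\in D_{i+1}$, and $A_2\in D_i$
to $B_2\in D_{i+s}$. Call the resulting nodal curve $\widetilde C_0$.

Replace a neighborhood $\{uv=0\}$ of each node by $\{uv=t\}$, with the same $t$ at all nodes.
This plumbing gives a family $\pi\colon\widetilde{\mathcal C}\to\Delta$ over a disc, with
smooth connected fibers $\widetilde C_t$ for $t\neq0$. The automorphism $\sigma$ extends to the
family by $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$, and $\langle\sigma\rangle$ acts freely on
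$\widetilde C_t$ for $t\neq0$. The quotient $C_t$ consists of $n$ spheres joined by $2n$ tubes,
and so has genus $n+1=g$.

The functions $f$ with $\sigma^*f=\zeta f$ form a line bundle $\eta_t$ on $C_t$. It has order
exactly $\ell$, because $\widetilde C_t$ is connected. The $\zeta$-eigenspace of
$\HH^0(\omega_{\widetilde C_t})$ is $\HH^0(L_t)$, where $L_t=\omega_{C_t}\otimes\eta_t$.

\subsection{The sections}
The $\zeta$-eigenspace of the vector bundle $\pi_*\omega_{\widetilde{\mathcal C}/\Delta}$ is a
direct summand of rank $g-1=n$. Let $\omega_i$ be the section of $\omega_{\widetilde C_0}$ that
equals $\omega$ on $D_i$ and vanishes on the other components. These $n$ sections are
independent, and so form a basis of the fiber of the summand at $0$. Extend them to a frame
$\{x_i\}$ of the summand near $0$. This identifies $V$ with $\HH^0(L_t)$ for small $t\neq0$.

If $\Gamma$ is circulant, the shift $D_i\to D_{i+1}$ extends to a fiberwise automorphism of
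order $n$ that commutes with $\sigma$. In this case we extend $\omega_0$ to $x_0$, and let the
other $x_i$ be its translates. The relations among the $x_i$ on each fiber are then preserved
by $\tau$. This gives Proposition \ref{P:smoothing}(3).

\begin{lemma}\label{L:neck}
Let $x\in X_\Gamma$ be a point other than a coordinate point. For small $t\neq0$ there are
points $p_t\in C_t$, outside the base locus of $L_t$, whose images in $\PP^{n-1}$ converge to
$x$.
\end{lemma}
\begin{proof}
Suppose that $x$ lies on the line of the edge $i\to j$. Near the corresponding node,
$\omega_{\widetilde{\mathcal C}/\Delta}$ is generated by the $\sigma$-invariant section
$du/u=-dv/v$. Write $x_k=f_k(u,v)\,du/u$. Since
$f_k(\zeta u,\zeta^{-1}v)=\zeta f_k(u,v)$, the series $f_k(0,v)$ is divisible by
$v^{\ell-1}$. Hence
\[
f_k=u\,\alpha_k+v^{\ell-1}\beta_k
\]
with $\alpha_k$ and $\beta_k$ holomorphic. Restricting to the two branches of
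$\widetilde C_0$ and using \eqref{E:orders}, we find that $\alpha_k(0,0)\neq0$ exactly when
$k=i$, and $\beta_k(0,0)\neq0$ exactly when $k=j$.

Fix $c\in\CC^*$. Choose $v$ with $v^\ell=ct$, and put $u=v^{\ell-1}/c$. Then $uv=t$, and
$(u,v)\to(0,0)$ as $t\to0$. At this point $f_k=u(\alpha_k+c\beta_k)$. Its image in
$\PP^{n-1}$ therefore converges to the point whose only non-zero coordinates are
$x_i=\alpha_i(0,0)$ and $x_j=c\,\beta_j(0,0)$. For a suitable $c$, this point is $x$.
\end{proof}

\subsection{The limit of the ideals}
Let $K_m(t)$ be the kernel of $\Sym^mV\to\HH^0(L_t^m)$. The target has dimension
$(2m-1)n=\dim(R_\Gamma)_m$, so
\begin{equation}\label{E:inequality}
\dim K_m(t)\geq\dim I_m(X_\Gamma),
\end{equation}
with equality exactly when the map is surjective.

Every sequence $t_k\to0$ has a subsequence along which $K_m(t_k)$ has constant dimension and
converges to a subspace $K$. By Lemma \ref{L:neck}, the forms in $K$ vanish on a dense subset
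of $X_\Gamma$. So $K\subset I_m(X_\Gamma)$, and \eqref{E:inequality} forces equality. It follows
that $\Sym^mV\to\HH^0(L_t^m)$ is surjective for small $t$, and that $K_m(t)\to I_m(X_\Gamma)$.
The case $m=2$ is Proposition \ref{P:smoothing}(1). By Lemma \ref{L:normal}, $L_t$ embeds $C_t$
and $K_m(t)=I_m(C_t)$, which gives (2). \qed

\section{Syzygies of arbitrary order}\label{S:all-orders}

The girth of a $4$-regular graph on $n$ vertices is $O(\log n)$, which limits the range of
Theorem \ref{T:syzygy}. To treat all orders, we let the line bundle vary in the Picard variety.
For any pair $(C,L)$, we define the Hilbert and syzygy points using the kernel of
$\Sym\HH^0(L)\to\bigoplus_m\HH^0(L^m)$.

\begin{theorem}\label{T:generic}
Let $g\geq3$, let $n\geq2$ divide $2g-2$, and fix $m$ and $p$. If $C$ is a general curve of
genus $g$ and $L$ is a general line bundle of degree $d=g-1+n$, then the $m^{th}$ Hilbert point
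and the $p^{th}$ syzygy point of $(C,L)$ are polystable.
\end{theorem}

This covers $L=\omega_C\otimes\eta$ for general $\eta\in\Pic^0(C)$, where $n=g-1$, and general
non-special linearly normal space curves of odd genus, where $n=4$. Let $F$ be the function
field of the universal Picard variety of degree $d$ over $M_g$. We use two known results.

\begin{enumerate}
\item[(a)] The obstruction in $\Br(F)$ to the existence of a universal line bundle has order
$\gcd(d+1-g,2g-2)$. This is due to Melo and Viviani \cite[\S6]{MV}, and refines a theorem of
Mestrano and Ramanan \cite{MR}. It is stated there on the moduli stack. The order does not drop
at the generic point, since line bundles extend from open substacks of a smooth stack.
\item[(b)] Let $G$ be a reductive group over a perfect field $F$, acting on an $F$-vector
space. If an $F$-rational vector has a non-closed orbit, then $G$ has a non-trivial
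one-parameter subgroup defined over $F$. This is Kempf's rationality theorem \cite[\S4]{Kempf}.
\end{enumerate}

\begin{proof}[Proof of Theorem \ref{T:generic}]
Since polystability is constructible, we may take $(C,L)$ to be the geometric generic pair.
Then $C$ is defined over $F$, the bundle $L$ is defined over $\overline F$, and $V=\HH^0(L)$
has dimension $n$. Each Galois conjugate of $L$ is isomorphic to $L$, uniquely up to a scalar.
So the Galois group acts on $V$ by semi-linear maps defined up to scalars. This descends
$\End(V)$ to a central simple $F$-algebra $A$ of degree $n$, whose Brauer class is, up to sign,
the obstruction in (a). That class has order $\gcd(n,2g-2)=n$. The order divides the index,
which divides $n$, so $A$ is a division algebra. Consequently the $F$-form $\SL_1(A)$ of
$\SL(V)$ has no non-trivial one-parameter subgroup over $F$: the projections to its weight
spaces would be non-trivial idempotents in $A$.

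Let $w\in W$ be the Pl\"ucker vector of the Hilbert or syzygy point in question, and let $k$ be
the weight with which the scalars of $\GL(V)$ act on $W$. Scalars act trivially on
$W^{\otimes n}\otimes(\det V)^{-k}$, so this space descends to a representation of $\SL_1(A)$
over $F$. The semi-linear maps above preserve the ideal of $(C,L)$, and hence preserve the line
determined by $w^{\otimes n}$. This line therefore contains a non-zero $F$-rational vector. By
(b), the orbit of $w^{\otimes n}$ is closed. Since the map $w\mapsto w^{\otimes n}$ is finite,
the orbit of $w$ is closed as well.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:large-level}]
We have $\Syz_p=0$ for $p>g-1$. So Theorem \ref{T:generic} gives a dense open set $U$ of pairs
$(C,\eta)$, with $\eta\in\Pic^0(C)$, for which all syzygy points of $(C,\omega_C\otimes\eta)$
are polystable. Since $\R_{g,\ell}$ is irreducible, it suffices to show that it meets $U$ for
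large $\ell$.

Fix a curve $C$ whose Jacobian meets $U$. By Raynaud's theorem \cite{Raynaud}, the torsion
points of the proper closed subset $\Pic^0(C)\setminus U$ lie on finitely many translates of
proper abelian subvarieties. Each translate contains at most $\ell^{2g-2}$ points killed by
$\ell$. On the other hand, the number of points of order exactly $\ell$ is
\[
\ell^{2g}\prod_{q\mid\ell,\ q\text{ prime}}(1-q^{-2g})\ \geq\ \tfrac12\,\ell^{2g}.
\]
For large $\ell$, one of these points lies in $U$.
\end{proof}

\end{document}
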